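\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Arg}{Arg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

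\title{Critical points of modular forms\\ with complex Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a formula for the number of critical points of an arbitrary modular form for $\SL$ in an arbitrary translate of the standard fundamental domain~$\F$. This removes the reality assumption from a theorem of van Ittersum and Ringeling. We also find the exact maximum of this number in every weight~$k$. In $\F$ itself it is $k/6+O(1)$, as for real forms. Over all translates it is $k/4+O(1)$, and it exceeds the first maximum by precisely the dimension of the space of cusp forms. For quasimodular forms of depth at most~$1$ we determine the maximal number of zeros in each individual translate.
\end{abstract}

\section{Introduction}

\paragraph{Counting critical points}
Every translate of the standard fundamental domain $\F$ contains $k/12$ zeros of a modular form $g\neq0$ of weight~$k$, if zeros are suitably weighted. The derivative $g'=\frac1{2\pi\ii}\frac{dg}{d\tau}$ is only quasimodular, and its number of zeros varies from one translate to another. Following \cite{IR}, for a quasimodular form $f\ne0$ we put
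\[
N_\lambda(f)=\sum_{\tau\in\gamma\F}\frac{\nu_\tau(f)}{e_\tau}
\qquad\bigl(\gamma\in\SL,\ \lambda=\gamma^{-1}(\infty)\in\PP(\Q)\bigr).
\]
Here $\nu_\tau$ is the order of vanishing, and $e_\tau$ is $2$ on the orbit of $\ii$, $3$ on the orbit of $\rho=e^{2\pi\ii/3}$ and $1$ elsewhere. The cusp of $\gamma\F$ is included; see Section~\ref{sec:setup}.

For the Eisenstein series of weight $k\ge4$, Gun and Oesterl\'e \cite{GO} found that
\begin{equation}\label{eq:GO}
N_\lambda(E_k')=\mu_k:=\Bigl\lfloor\frac{k+2}6\Bigr\rfloor+\frac13\delta_{k\equiv2\,(6)}\qquad(1<|\lambda|\le\infty).
\end{equation}
Van Ittersum and Ringeling \cite[Theorem~1.1]{IR} then treated all $g$ with \emph{real} Fourier coefficients:
\begin{equation}\label{eq:IR}
N_\lambda(g')=\frac k{12}+\begin{cases}
C(g)+\frac13\delta_{g(\rho)=0}&1<|\lambda|\le\infty,\\
-C(g)&\frac12<|\lambda|<1,\\
-C(g)+L(g)&|\lambda|<\frac12.
\end{cases}
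\end{equation}
Here $C(g)$ counts, with weights $1/e_z$, the distinct zeros $z$ of $g$ on the arc $\cA$ of the unit circle from $\rho$ to~$\ii$. The number $L(g)$ counts those on the half-line $\cL$ from $-\frac12+\ii\infty$ down to $\rho$, including the cusp and excluding~$\rho$. None of the values in \eqref{eq:IR} exceeds~$\mu_k$.

The later counting results that we know of, such as \cite{Bonk,Chen,IL,KS}, also concern real forms. As observed in \cite[Section~2]{IR}, a quasimodular form can be made real by multiplying it with its conjugate. This doubles the depth, however, and the closed formulas of \cite{IR} are for depth~$1$.

\paragraph{Critical points of complex modular forms}
Without the reality assumption, the zeros of $g$ on $\partial\F$ do not determine $N_\lambda(g')$. For instance, $\Delta\cdot(j-2000)$ and $E_{12}+\ii t\Delta$, with $t\ne0$ small and real, have no zeros on $\partial\F$. Yet the first has one critical point in $\F$, and the second has two. The role of the zeros is taken over by the points at which
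\[
h(\tau)=\tau+\frac{k}{2\pi\ii}\,\frac{g(\tau)}{g'(\tau)}
\]
is real. We call $z\in\cL\cup\cA$ a \emph{crossing} if $h(z)\in\PP(\R)$. Its \emph{sign} $\varepsilon(z)$ is $+1$ if $h$ passes from the upper to the lower half plane at $z$, it is $-1$ for the opposite passage, and it is $0$ if $h$ stays on one side.

To $\lambda$ we attach two open arcs of $\PP(\R)$, both traversed in the increasing direction:
\[
I_{\cA}(\lambda)=\text{the arc from $-1/\lambda$ to $\lambda$},\qquad
I_{\cL}(\lambda)=(\lambda-1,\lambda),\quad I_\cL(\infty)=\emptyset .
\]
The \emph{index} $\ind_\lambda(z)$ of a crossing is $\varepsilon(z)$ if $h(z)$ lies in the arc belonging to the side that contains~$z$, and $0$ if it lies outside the closure of that arc. Definition~\ref{def:ind} covers the endpoints as well.

\begin{thm}\label{thm:formula}
Let $g\neq0$ be a modular form of weight $k\ge4$ with complex Fourier coefficients. Each of $\cA$ and $\cL$ contains at most $\lfloor\frac{k+2}6\rfloor$ crossings, and for all $\lambda\in\PP(\Q)$,
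\[
N_\lambda(g')=\frac k{12}+\frac12\delta_{g(\ii)=0}-\frac13\delta_{g(\rho)=0}+\sum_{z\text{ crossing}}\ind_\lambda(z).
\]
\end{thm}

For real $g$ the only values of $h$ at crossings are $\pm1$, $-\frac12$ and $\infty$, and one gets back \eqref{eq:IR}; see Example~\ref{ex:real}. In general these values can move. Our second theorem says exactly how many critical points can be gained in this way. Write $S_k$ for the space of cusp forms.

\begin{thm}\label{thm:max}
Let $g\ne0$ be a modular form of weight $k\ge4$ with complex Fourier coefficients. Then
\[
N_\infty(g')\le\mu_k,\qquad
N_\lambda(g')\le\mu_k+\dim S_k=\Bigl\lfloor\frac k4\Bigr\rfloor-\frac23\delta_{k\equiv2\,(6)}\quad(\lambda\in\Q).
\]
Both bounds are sharp in every weight. The first is attained by $E_k$. For every $\lambda\in\Q$ with $|\lambda|$ sufficiently large in terms of $k$, some $g$ attains the second.
\end{thm}

The first new case is $k=12$, where \eqref{eq:IR} allows at most two critical points. If $|\lambda|$ is large and finite, then $E_{12}+\ii t\Delta$ has three for a suitable small $t\in\R$.

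\paragraph{Further results}
Let $\widetilde M_k^{\le1}$ be the complex vector space of the forms $f_0+f_1E_2$, with $f_0$ and $f_1$ modular of weights $k$ and $k-2$. Its dimension is $\lfloor k/6\rfloor+1$. Put
\[
a(k)=\Bigl\lfloor\frac k6\Bigr\rfloor+\frac13\delta_{k\equiv4\,(6)},\qquad
b(k)=\Bigl\lceil\frac k4\Bigr\rceil-\frac23\delta_{k\equiv4\,(6)}.
\]
In this larger space we can solve the extremal problem for each $\lambda$ separately.

\begin{thm}\label{thm:depth1}
Let $k\ge4$ be even and $\lambda\in\PP(\Q)$. Then
\[
\max_{0\ne f\in\widetilde M_k^{\le1}}N_\lambda(f)=\begin{cases}a(k)&\lambda=\infty,\\ b(k)&\lambda\neq\infty.\end{cases}
\]
\end{thm}

Since $a(k)<\dim\widetilde M_k^{\le1}$, the case $\lambda=\infty$ has the following consequence.

\begin{cor}
Given $\lfloor k/6\rfloor+1$ distinct points of $\F\setminus\{\rho,\ii\}$, exactly one element of $\widetilde M_k^{\le1}$ takes any prescribed complex values at these points.
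\end{cor}

\begin{remark}
For real $f$ not divisible by $E_4$, \cite[Corollary~1.4]{IR} bounds $N_\lambda(f)$ by $\dim\widetilde M_k^{\le1}-1$ or by $\dim\widetilde M_k^{\le1}$, depending on $\lambda$. Question~1 of that paper asks for the same bounds in any depth. By Theorem~\ref{thm:depth1}, the corollary extends to complex coefficients for $\lambda=\infty$ and for no other~$\lambda$. In particular, over $\C$ the answer to the question is negative.
\end{remark}

For derivatives of modular forms, some restriction on $\lambda$ in the last sentence of Theorem~\ref{thm:max} is necessary, since $N_\lambda(E_4')=0$ for $|\lambda|<1$. We do not settle the following.

\begin{question}
For fixed $\lambda\in\Q$, how does the maximum of $N_\lambda(g')$ over the modular forms $g$ of weight $k$ grow as $k\to\infty$?
\end{question}

\paragraph{Contents}
Section~\ref{sec:setup} introduces the equivariant function $h$. It is studied in \cite{ES}, and we take its use for counting zeros from \cite{GO,IR}. The main new step is in Section~\ref{sec:cross}. There we realise the crossings on one side as zeros of a holomorphic function whose argument is under control on the other sides. This use of the argument principle is in the spirit of Petrov's method for real elliptic integrals \cite{Pet}. Section~\ref{sec:formula} proves Theorem~\ref{thm:formula} and all upper bounds. The extremal forms are constructed in Section~\ref{sec:sharp} for Theorem~\ref{thm:max}, with the help of the Ax--Schanuel theorem of Pila and Tsimerman \cite{PT}, and in Section~\ref{sec:sharp1} for Theorem~\ref{thm:depth1}.

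\section{Set-up: reduced forms and equivariant functions}\label{sec:setup}

\paragraph{The fundamental domain}
Let $\mathfrak h$ be the upper half plane and $q=e^{2\pi\ii\tau}$. We put
\[
\F^\circ=\{\tau\in\mathfrak h:|\Re\tau|<\tfrac12,\ |\tau|>1\},\qquad \F=\F^\circ\cup\cL\cup\cA\cup\{\ii\infty\}.
\]
The half-line $\cL$ is oriented downwards and $\cA$ from $\rho$ to $\ii$, so that $\F^\circ$ lies on their left. We write $\Arg$ for the principal argument.

\paragraph{Reduced forms}
Let $0\neq f=f_0+f_1E_2\in\widetilde M_k^{\le1}$. The order $\nu_{\ii\infty}(f)$ is that of the $q$-expansion. As in \cite{IR}, the order at any other cusp is $\min(\nu_{\ii\infty}(f_0),\nu_{\ii\infty}(f_1))$.

We call $f$ \emph{reduced} if $f_0$ and $f_1$ have no common zero in~$\F$. A common zero $z$ gives a common factor $E_4$, $E_6$, $\Delta$ or $\Delta\cdot(j-j(z))$. Hence $f=\varphi f^{\rm red}$, with $f^{\rm red}$ reduced and $\varphi$ modular of some weight~$w$. The valence formula for $\varphi$ gives
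\begin{equation}\label{eq:red}
N_\lambda(f)=N_\lambda(f^{\rm red})+\frac w{12}.
\end{equation}
If $g$ is modular of weight $k$, then $g'=\vartheta g+\frac k{12}gE_2\in\widetilde M_{k+2}^{\le1}$, where the Serre derivative $\vartheta g$ is modular.

\paragraph{The equivariant function}
Define
\[
A=\tau f+\frac6{\pi\ii}f_1,\qquad B=f,\qquad h=\frac AB .
\]
Then $h$ is the same for $f$ and $f^{\rm red}$, and for $f=g'$ it is the function of the introduction. The transformation law $E_2|_2\gamma=E_2+\frac6{\pi\ii}\frac c{c\tau+d}$ gives
\begin{equation}\label{eq:transf}
\begin{pmatrix}A\\B\end{pmatrix}(\gamma\tau)=(c\tau+d)^{k-1}\,\gamma\begin{pmatrix}A\\B\end{pmatrix}(\tau),
\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL.
\end{equation}
In particular $h(\gamma\tau)=\gamma h(\tau)$. Moreover, if $\lambda=\gamma^{-1}(\infty)$ and $\tau\in\mathfrak h$, the order of $f$ at $\gamma\tau$ is the order at $\tau$ of
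\[
F_\lambda=A-\lambda B\quad(\lambda\neq\infty),\qquad F_\infty=B.
\]

\begin{lem}\label{lem:ell}
Let $f$ be reduced of weight $k$. Then $k\not\equiv4\ (6)$, the functions $A$ and $B$ have no common zero, $h(\rho)\in\{\rho,\bar\rho\}$ and $h(\ii)=\pm\ii$. With $\sigma_\rho=\sgn\Im h(\rho)$ and $\sigma_\ii=\sgn\Im h(\ii)$ we have
\[
\Bigl\lfloor\frac k6\Bigr\rfloor=\frac{k-1+\sigma_\rho}6,\qquad \Bigl\lceil\frac k4\Bigr\rceil=\frac{k+1-\sigma_\ii}4 .
\]
\end{lem}

\begin{proof}
A common zero of $A$ and $B$ would be one of $f_0$ and $f_1$. By equivariance, $h(\rho)$ and $h(\ii)$ are fixed by the stabilisers of $\rho$ and $\ii$, which leaves the stated values. Also, $h(z)=z$ if and only if $f_1(z)=0$.

A modular form vanishes at $\rho$ unless $6$ divides its weight. As $f$ is reduced, this excludes $k\equiv4\ (6)$, and it gives $\sigma_\rho=1$ for $k\equiv0\ (6)$ and $\sigma_\rho=-1$ for $k\equiv2\ (6)$. Likewise a modular form vanishes at $\ii$ unless $4$ divides its weight, so $\sigma_\ii=(-1)^{k/2}$.
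\end{proof}

Thus, for reduced $f$, no $F_\lambda$ vanishes at an elliptic point, and $N_\lambda(f)$ is an integer.

\paragraph{Crossings}
For reduced $f$, the crossings are the zeros of the real-analytic function $\Im(A\bar B)$ on $\cL$ and~$\cA$. They are different from $\rho$ and $\ii$. The \emph{multiplicity} $m(z)$ of a crossing is the order of this zero along the side. We write $x_\cA$ and $x_\cL$ for the numbers of crossings on $\cA$ and $\cL$, counted with multiplicity.

\section{The number of crossings}\label{sec:cross}

\begin{prop}\label{prop:cross}
If $f$ is reduced of weight $k$, then
\[
x_\cA\le\Bigl\lfloor\frac k6\Bigr\rfloor,\qquad
x_\cL\le\Bigl\lfloor\frac k6\Bigr\rfloor+\frac{1-\sigma_\ii}2-\delta_{f(\ii\infty)=0}.
\]
\end{prop}

\begin{proof}
\emph{Two auxiliary functions.}
Let $\tilde f$ be obtained from $f$ by conjugating the Fourier coefficients. The functions attached to $\tilde f$ are $\tilde A(\tau)=-\overline{A(-\bar\tau)}$ and $\tilde B(\tau)=\overline{B(-\bar\tau)}$. Consider the holomorphic functions
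\[
G_\cA=A\tilde A-B\tilde B,\qquad G_\cL=A\tilde B+B\tilde A+B\tilde B
\]
on the left half $\mathcal T$ of $\F$. This triangle is bounded by $\cL$, $\cA$ and the half-line $\cI$ from $\ii$ to $\ii\infty$. On these three sides $-\bar\tau$ equals $\tau+1$, $-1/\tau$ and $\tau$ respectively. So \eqref{eq:transf} gives the following boundary values.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc|cc}
&\tilde A&\tilde B&G_\cA&G_\cL\\\hline
\cL&-\bar A-\bar B&\bar B&-(|A|^2+|B|^2+A\bar B)&2\ii\Im(A\bar B)\\
\cA&\tau^{1-k}\bar B&\tau^{1-k}\bar A&2\ii\,\tau^{1-k}\Im(A\bar B)&\tau^{1-k}(|A|^2+|B|^2+\bar AB)\\
\cI&-\bar A&\bar B&-(|A|^2+|B|^2)&|B|^2+2\ii\Im(A\bar B)
\end{array}
\]
Hence $x_\cA$ is the number of zeros of $G_\cA$ on $\cA$, and $x_\cL$ is that of $G_\cL$ on~$\cL$. The essential point is that
\begin{equation}\label{eq:pos}
\Re\bigl(|A|^2+|B|^2+A\bar B\bigr)>0 .
\end{equation}
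In particular, neither function vanishes at $\rho$ or~$\ii$.

Let $G$ be one of the two functions. It is a non-zero polynomial in $\tau$ whose coefficients are power series in~$q$. So $G=q^\nu(P(\tau)+o(1))$ as $\tau\to\ii\infty$ in $\mathcal T$, with an integer $\nu\geq0$ and a polynomial $P\ne0$. Thus $G$ has finitely many zeros in~$\mathcal T$.

Cut $\mathcal T$ off at height $Y$, and avoid the zeros on its boundary by small semicircles inside~$\mathcal T$. By the argument principle, the variation of $\arg G$ along this contour is non-negative. We let $Y\to\infty$ and let the radii tend to~$0$. Then the top edge, which has length $\frac12$, contributes $-\nu\pi$. A semicircle around a zero of order $r$ contributes $-r\pi$. The factor $\tau^{1-k}$ on $\cA$ contributes $(k-1)\pi/6$.

\medskip\noindent\emph{The arc.}
Take $G=G_\cA$. If $\alpha$ and $\beta$ are the constant terms of $f$ and $f_1$, the coefficient of $q^0$ in $G$ is
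\[
\Bigl(\alpha\tau+\frac{6\beta}{\pi\ii}\Bigr)\Bigl(\bar\alpha\tau+\frac{6\bar\beta}{\pi\ii}\Bigr)-|\alpha|^2 .
\]
It is non-zero because $(\alpha,\beta)\ne(0,0)$, so $\nu=0$. By \eqref{eq:pos}, $-G$ therefore stays in the right half plane along $\cI$, the top edge and~$\cL$. Its argument starts at $0$ and ends at $\Arg(2+h(\rho))=\sigma_\rho\pi/6$. The side $\cA$ contributes $(k-1)\pi/6-\pi x_\cA$. Hence $x_\cA\le(k-1+\sigma_\rho)/6=\lfloor k/6\rfloor$.

\medskip\noindent\emph{The half-line.}
Take $G=G_\cL$. Each of its terms contains a factor $f$ or $\tilde f$, so $\nu\ge\delta_{f(\ii\infty)=0}$. The side $\cL$ contributes $-\pi x_\cL$.

On $\cA$ the function $\tau^{k-1}G$ stays in the right half plane by \eqref{eq:pos}. At both endpoints it is a positive multiple of $2+\bar h$. So $\cA$ contributes
\[
(k-1)\frac\pi6-\sigma_\ii\arctan\frac12+\sigma_\rho\frac\pi6 .
\]

On $\cI$ we have $\Re G\ge0$. Across a zero, $\Arg G$ therefore jumps by at least $-\pi$, whereas the semicircle contributes at most $-\pi$. So the contribution of $\cI$ is at most
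\[
\Arg G(\ii Y)-\Arg G(\ii)\le\frac\pi2-\sigma_\ii\arctan2 .
\]
Adding up, and using $\arctan\frac12+\arctan2=\frac\pi2$, we obtain
\[
0\le-x_\cL+\frac{k-1+\sigma_\rho}6+\frac{1-\sigma_\ii}2-\nu.\qedhere
\]
\end{proof}

\section{Zeros in an arbitrary translate}\label{sec:formula}

\paragraph{The index of a crossing}
Let $f$ be reduced and $\lambda\in\PP(\Q)$. Put
\[
\psi_\cA=\frac{h-\lambda}{\lambda h+1},\qquad\psi_\cL=\frac{h-\lambda}{h-\lambda+1},
\]
to be read as $\psi_\cA=-1/h$ and $\psi_\cL=1$ if $\lambda=\infty$. Apart from this last constant function, each $\psi$ is obtained from $h$ by a real M\"obius transformation of positive determinant. It is negative exactly when $h$ lies in $I_\cA(\lambda)$, respectively $I_\cL(\lambda)$.

\begin{defn}\label{def:ind}
Let $z$ be a crossing, and let $\psi$ be the function belonging to its side. Bypass $z$ by a small semicircle outside $\F$, from a point $z^-$ of the side before $z$ to a point $z^+$ after~$z$. If $V$ is the variation of $\arg\psi$ along this detour, we set
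\[
\ind_\lambda(z)=\frac1{2\pi}\bigl(V-\Arg\psi(z^+)+\Arg\psi(z^-)\bigr)\in\Z .
\]
\end{defn}

This does not depend on the small radius. If $\psi(z)\ne0,\infty$, the index is $\varepsilon(z)$ for $\psi(z)<0$ and $0$ for $\psi(z)>0$. This is the description given in the introduction. For $\lambda=\infty$, all crossings on $\cL$ have index~$0$.

\begin{lem}\label{lem:ind}
Every crossing satisfies $\ind_\lambda(z)\le\frac12\bigl(m(z)+\varepsilon(z)\bigr)$.
\end{lem}

\begin{proof}
This is clear if $\psi=1$. Otherwise $\Im\psi$ and $\Im h$ have the same sign, so $2\ind_\lambda(z)-\varepsilon(z)$ is the increase of $\lfloor\frac1\pi\arg\psi\rfloor$ along the detour.

Choose a holomorphic coordinate $t$ centred at $z$ which is real and increasing along the side. Write $\psi=t^r\psi_0$ with $r\in\Z$ and $\psi_0(z)\ne0,\infty$. The increase in question is $r+r_0$, where $|r_0|\le1$, and $r_0=0$ unless $\psi_0(z)$ is real. On the other hand, $\Im(A\bar B)$ equals $t^{|r|}\Im\psi_0$ times a positive real-analytic function. So $m(z)\ge|r|$, with strict inequality if $\psi_0(z)$ is real. Hence $r+r_0\le m(z)$.
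\end{proof}

\paragraph{The valence formula}

\begin{prop}\label{prop:valence}
If $f$ is reduced of weight $k$, then for all $\lambda\in\PP(\Q)$,
\[
N_\lambda(f)=\frac{k-1}{12}+\frac{\sigma_\ii}4-\frac{\sigma_\rho}6+\sum_{z\text{ crossing}}\ind_\lambda(z).
\]
\end{prop}

\begin{proof}
Let $\cL^*$ and $\cA^*$ be the two sides, with the detours of Definition~\ref{def:ind} inserted and with $\cL$ cut off at a large height~$Y$. Complete them to a closed contour by the reversed paths $-1/\cA^*$ and $\cL^*+1$ and a horizontal segment. A zero of $F_\lambda$ on $\partial\F$ is a crossing, or the image of one under $\tau\mapsto-1/\tau$ or $\tau\mapsto\tau+1$. So the contour encloses exactly the zeros of $F_\lambda$ in $\F\cap\mathfrak h$.

For $\lambda=\infty$, the horizontal segment contributes $-2\pi\nu_{\ii\infty}(f)$ to the variation of $\arg F_\lambda$, which accounts for the cusp. For finite $\lambda$ the order at the cusp is $0$. In that case $F_\lambda$ is a non-zero polynomial in $\tau$ up to $O(|\tau q|)$. So, as $Y\to\infty$, the contribution of the segment tends to $0$ and $\psi_\cL(-\frac12+\ii Y)\to1$.

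By \eqref{eq:transf},
\[
\frac{F_\lambda(\tau)}{F_\lambda(\tau+1)}=\psi_\cL(\tau),\qquad
\frac{F_\lambda(\tau)}{F_\lambda(-1/\tau)}=-\tau^{1-k}\psi_\cA(\tau).
\]
Between crossings, $\Arg\psi$ is continuous. The argument principle now gives
\[
2\pi N_\lambda(f)=(k-1)\frac\pi6+\Arg\psi_\cL(\rho)-\Arg\psi_\cA(\rho)+\Arg\psi_\cA(\ii)+2\pi\sum_z\ind_\lambda(z).
\]
We have $\psi_\cA(\ii)=\sigma_\ii\,\ii$. If $h(\rho)=\rho$, both arguments at $\rho$ lie in $[0,\pi)$, and
\[
\frac{\psi_\cL(\rho)}{\psi_\cA(\rho)}=\frac{\lambda\rho+1}{\rho+1-\lambda}=-\rho=e^{-\pi\ii/3}.
\]
So their difference is $-\pi/3$. If $h(\rho)=\bar\rho$, it is $\pi/3$ by conjugation. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $g'=\varphi f$ with $f$ reduced of weight $\kappa\le k+2$. We have $h(z)=z$ if and only if $g(z)=0$. Hence $\sigma_z=2\delta_{g(z)=0}-1$ for $z=\rho,\ii$, and the formula follows from Proposition~\ref{prop:valence} and~\eqref{eq:red}.

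If $g$ is not a cusp form, then $\varphi(\ii\infty)\ne0$, and so $f(\ii\infty)=0$. If $g$ is a cusp form, then $\Delta$ divides $\varphi$, and so $\kappa\le k-10$. In both cases Proposition~\ref{prop:cross} gives the stated bound on the number of crossings.
\end{proof}

\paragraph{Upper bounds}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:max} and~\ref{thm:depth1}]
First let $f$ be reduced of weight $k\ge0$, and put $d=\lfloor k/6\rfloor$. By Lemma~\ref{lem:ell}, the constant in Proposition~\ref{prop:valence} equals $\frac d2+\frac14(\sigma_\ii-\sigma_\rho)$. The signs of the crossings telescope:
\[
\sum_{z\in\cA}\varepsilon(z)=\frac{\sigma_\rho-\sigma_\ii}2,\qquad\sum_{z\in\cL}\varepsilon(z)\le\frac{1-\sigma_\rho}2 .
\]
By Lemma~\ref{lem:ind} and Proposition~\ref{prop:cross}, the constant and the indices on $\cA$ add up to at most $\frac12(d+x_\cA)\le d$. Hence $N_\infty(f)\le d=a(k)$. For finite $\lambda$ we get
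\begin{equation}\label{eq:bound}
N_\lambda(f)\le d+\frac{x_\cL}2+\frac{1-\sigma_\rho}4
\le\frac{k+1-\sigma_\ii}4-\frac12\delta_{f(\ii\infty)=0}
=b(k)-\frac12\delta_{f(\ii\infty)=0}.
\end{equation}

Both $a(k)$ and $b(k)$ grow by at least $\frac13$ when $k$ grows by $4$, and by at least $\frac12$ when $k$ grows by~$6$. The weight $w$ in \eqref{eq:red} is a sum of $4$'s and $6$'s. So the bounds $a(k)$ and $b(k)$ hold for all non-zero $f\in\widetilde M_k^{\le1}$ and all even $k\ge0$.

Now let $g$ be modular of weight $k\geq4$. Checking the six classes of $k$ modulo $12$ gives
\[
a(k+2)=\mu_k,\qquad b(k+2)-1=\Bigl\lfloor\frac k4\Bigr\rfloor-\frac23\delta_{k\equiv2\,(6)}=\mu_k+\dim S_k .
\]
It remains to gain $1$ for finite~$\lambda$. If $g$ is not a cusp form, then $(g')^{\rm red}$ vanishes at $\ii\infty$. Its number of zeros is an integer, so the saving of $\frac12$ in \eqref{eq:bound} is a saving of~$1$. If $g$ is a cusp form, then $g'/\Delta\in\widetilde M_{k-10}^{\le1}$, and $N_\lambda(g')\le b(k-10)+1=b(k+2)-2$.
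\end{proof}

\paragraph{Examples}

\begin{exmp}\label{ex:real}
Let $g$ be real. Then $\tilde A=A$ and $\tilde B=B$. By the table in Section~\ref{sec:cross}, $h$ maps $\cA$ into the unit circle and $\cL$ into the circle $(-\frac12+\ii\R)\cup\{\infty\}$.

On these circles $h(\tau)$ meets $\tau$ only at the zeros $z$ of $g$, where $dh/d\tau=1+k/\nu_z(g)>1$. So $h(\tau)$ overtakes $\tau$ at each zero, and it gains one full turn between consecutive zeros. Suppose $g$ has $n$ distinct zeros on $\cA\setminus\{\rho,\ii\}$. Then the signs of the crossings with $h=1$, $h=-1$ and $h=-\frac12$ add up to
\[
n+\delta_{g(\rho)=0},\qquad -n-\delta_{g(\ii)=0},\qquad L(g)
\]
respectively. These three values lie in the relevant arc for $|\lambda|>1$, $|\lambda|<1$ and $|\lambda|<\frac12$ respectively. Thus Theorem~\ref{thm:formula} becomes~\eqref{eq:IR}.
\end{exmp}

\begin{exmp}\label{ex:E2}
For $f=E_2$ we have $\sigma_\rho=\sigma_\ii=-1$, and hence $x_\cA=0$, $x_\cL\le1$ and $N_\infty(f)=0$. Along $\cL$ the function $h$ is finite and runs from $-\frac12+\ii\infty$ to $\bar\rho$ on the line $\Re h=-\frac12$. So there is exactly one crossing. It is simple, with sign $+1$ and value $-\frac12$. It follows that $F_\lambda$ has a zero in $\F^\circ$ for $|\lambda|<\frac12$. Moreover, $F_{1/2}$ has exactly one zero on $\cL+1$, and this zero is simple.
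\end{exmp}

\section{Modular forms with many critical points}\label{sec:sharp}

We now prove that Theorem~\ref{thm:max} is sharp. By \eqref{eq:GO} we may assume that $\lambda$ is finite and that $n=\dim S_k\ge1$. Critical points on $\cL$ that are not zeros of $g$ are crossings with $h=\infty$. We shall perturb a real form so that those of sign $+1$ acquire values in $I_\cL(\lambda)$, while those of sign $-1$ do not.

\paragraph{Forms close to the Eisenstein series}
We use two known facts.
\begin{itemize}
\item By \cite{RSD}, $E_k=E_4^\alpha E_6^\beta\Delta^n\prod_{m=1}^n(j-a_m)$ with $\alpha\le2$, $\beta\le1$ and distinct $a_m\in(0,1728)$. In particular $E_k>0$ on $\cL\setminus\{\rho\}$.
\item By \cite[Theorems~1 and~2]{GO}, $E_k'$ has exactly $r=\lfloor\frac{k-4}6\rfloor$ zeros on $\cL\setminus\{\rho\}$, and they are simple.
\end{itemize}
These $r$ points are alternately minima and maxima of $y\mapsto E_k(-\frac12+\ii y)$. The coefficient of $q$ in $E_k$ has sign $(-1)^{k/2}$, and $q<0$ on~$\cL$. So the highest of the points is a minimum exactly when $4\mid k$. The number of minima is thus $\lceil r/2\rceil$ if $4\mid k$ and $\lfloor r/2\rfloor$ otherwise. In every class of $k$ modulo $12$ this number equals~$n$. Call the minima $\tau_1,\dots,\tau_n$ and the maxima $\tau_{n+1},\dots,\tau_r$.

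Let $U$ be a small ball around $E_k$ in the complex affine space $E_k+S_k$, and let $U_\R$ be its set of real forms. The $\tau_l$ extend to holomorphic functions $\tau_l(g)$ on $U$ whose values are simple zeros of~$g'$. For all $g\in U$, the modular factor $\varphi$ of $g'$ is $E_4$ if $k\equiv2\ (6)$ and $1$ otherwise. So $h\colon\mathfrak h\to\PP(\C)$ depends continuously on~$g$.

For $g\in U_\R$, the $a_m$ remain distinct and in $(0,1728)$, and the $\tau_l$ remain on~$\cL$. Together with the cusp and possibly $\rho$, they contribute $r+1+\frac13\delta_{k\equiv2\,(6)}=\mu_k$ to $N_\infty(g')$. By the upper bound, $N_\infty(g')=\mu_k$, and $g'$ has no further zeros in~$\F$.

\begin{lem}\label{lem:interp}
For $g\in U_\R$ and any set $J$ of $n$ of the indices $1,\dots,r$, the linear map $S_k\to\C^J$, $v\mapsto(v'(\tau_l))_{l\in J}$, is bijective.
\end{lem}

\begin{proof}
For $v\in S_k$ we have $v/g=\sum_mc_m/(j-a_m)$ with constants $c_m$. Since $g'(\tau_l)=0$,
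\[
\frac{v'(\tau_l)}{g(\tau_l)}=-j'(\tau_l)\sum_{m=1}^n\frac{c_m}{(a_m+x_l)^2},\qquad x_l=-j(\tau_l).
\]
Here $j'(\tau_l)\neq0$, and the $x_l$ are positive and distinct. By Borchardt's identity \cite{Bor}, $\det\bigl((a_m+x_l)^{-2}\bigr)$ is the product of the determinant and the permanent of the Cauchy matrix $\bigl((a_m+x_l)^{-1}\bigr)$. The first factor is non-zero and the second is positive.
\end{proof}

After shrinking $U$, the lemma holds for all $g\in U$. Differentiating the equation $g'(\tau_l(g))=0$ then shows that \emph{any $n$ of the functions $\tau_l$ are local coordinates on~$U$}. Let $v_g\in S_k$ be the unique cusp form with
\[
v_g'(\tau_l)=g(\tau_l)\qquad(1\le l\le n).
\]
It depends holomorphically on $g$, and it is real if $g$ is.

\paragraph{Separating the maxima from the minima}
We need the following case of the Ax--Schanuel theorem for the $j$-function \cite[Theorem~1.3]{PT}. Let $\tau_0,\dots,\tau_n\colon U\to\mathfrak h$ be non-constant holomorphic functions whose Jacobian has rank~$n$. Suppose that no identity $\tau_l=M\tau_m$ holds with $l\ne m$ and $M\in\mathrm{GL}_2^+(\Q)$. Then the functions $\tau_l,\,j(\tau_l),\,j'(\tau_l),\,j''(\tau_l)$ generate a field of transcendence degree at least $3(n+1)+n$ over~$\C$. Since $j,j',j''\in\C(E_2,E_4,E_6)$, it follows that
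\begin{equation}\label{eq:AS}
\operatorname{trdeg}_\C\C\bigl(E_2(\tau_l),E_4(\tau_l),E_6(\tau_l):0\le l\le n\bigr)\ge3(n+1)-1 .
\end{equation}

\begin{lem}\label{lem:generic}
There is a form $g\in U_\R$ such that $v_g'(\tau_l)\ne g(\tau_l)$ for all $l>n$.
\end{lem}

\begin{proof}
A non-zero holomorphic function on $U$ does not vanish on all of $U_\R$. So it suffices to show that none of the functions $g\mapsto v_g'(\tau_l)-g(\tau_l)$, $l>n$, is identically zero. Suppose that one of them is, and denote the corresponding point by~$\tau_0$.

\medskip\noindent\emph{There are no modular relations.}
Any $n$ of $\tau_0,\dots,\tau_n$ are local coordinates. For $n\ge2$ this gives all the hypotheses of \eqref{eq:AS}.

For $n=1$ we must still exclude an identity $\tau_0=M\tau_1$. Write $S_k=\C v$ with $v=q+O(q^2)$, and $g=E_k+xv$. Then $R=-E_k'/v'$ takes the value $x$ at both $\tau_0$ and $\tau_1$, so $R\circ M=R$. As $R$ has period $1$, it is invariant under $\gamma=M\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)M^{-1}$, which lies in $\SL$ for a suitable $N\ge1$. Now
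\[
R=-\frac{\vartheta E_k+\frac k{12}E_kE_2}{\vartheta v+\frac k{12}vE_2}
\]
is a non-degenerate fractional linear function of $E_2$, because $E_k/v$ is not constant. Hence $E_2|_2\gamma=E_2$. So $\gamma$, and therefore $M$, fixes~$\infty$, that is, $M\tau=s\tau+t$ with $s>0$ and $t\in\R$. Since $R$ is a non-constant power series in $q$, we get $s=1$. But $\tau_0$ and $\tau_1$ have different imaginary parts. Thus \eqref{eq:AS} holds for $n=1$ too.

\medskip\noindent\emph{Two algebraic relations.}
Consider the polynomial ring in the variables $X_l,Y_l,Z_l$ $(0\le l\le n)$. Let $\mathfrak p$ be the prime ideal of the polynomials that vanish on $U$ after substituting $E_2(\tau_l),E_4(\tau_l),E_6(\tau_l)$. By \eqref{eq:AS}, $\mathfrak p$ has height at most~$1$.

Let $u_0=E_k$, let $u_1,\dots,u_n$ be a basis of $S_k$, and view modular forms as polynomials in $E_4$ and~$E_6$. Put
\[
P=\det\Bigl((\vartheta u_m)(Y_l,Z_l)+\frac k{12}X_l\,u_m(Y_l,Z_l)\Bigr)_{0\le l,m\le n},\qquad
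\partial=\sum_{l=0}^n\frac{\partial}{\partial X_l}.
\]
If we shift all $X_l$ by $12t/k$ and then substitute, $P$ becomes $\det\bigl((u_m'+tu_m)(\tau_l)\bigr)$. This determinant is unchanged when $u_0$ is replaced by $g-tv_g$. The entries of the corresponding column are then
\[
\bigl(g'+t(g-v_g')-t^2v_g\bigr)(\tau_l)=-t^2v_g(\tau_l).
\]
So the determinant is $O(t^2)$, which means that $P\in\mathfrak p$ and $\partial P\in\mathfrak p$.

\medskip\noindent\emph{The contradiction.}
The part of $P$ of highest degree in the $X_l$ is a non-zero constant times $X_0\cdots X_nW$, where $W=\det(u_m(Y_l,Z_l))$. We have $W\notin\mathfrak p$, since no non-zero modular form of weight $k$ vanishes at $n+1$ points of $\cL\setminus\{\rho\}$. In particular $P\neq0$. So $\mathfrak p=(Q)$ with $Q$ irreducible, and $P=QQ_1$.

As $Q\nmid W$, the polynomial $Q$ involves some~$X_l$. As $P$ has degree $1$ in this variable, $Q\nmid Q_1$. From $Q\mid\partial P$ we now get $Q\mid\partial Q$, and therefore $\partial Q=0$. However, the part of $Q$ of highest degree in the $X_l$ divides $X_0\cdots X_nW$. It is thus a non-empty product of distinct $X_l$ times a polynomial in the other variables, and $\partial$ does not annihilate it.
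\end{proof}

\paragraph{The perturbation}

\begin{proof}[End of the proof of Theorem~\ref{thm:max}]
Let $g_0$ be as in Lemma~\ref{lem:generic}, and put $\tau_l=\tau_l(g_0)$. Consider $g=g_0+\ii v$, where $v$ is a small real cusp form. At $\tau=-\frac12+\ii y$ we have
\[
w:=\frac1{h+\frac12}=\frac{-\ii\,\partial_yg}{kg+y\,\partial_yg}.
\]
For $v=0$ this function is purely imaginary, with a simple zero at each~$\tau_l$. By the implicit function theorem, a fixed small interval of $\cL$ around $\tau_l$ contains exactly one crossing $z_l(v)$, and it depends real-analytically on~$v$. For $v=0$, the sign of $\Im h$ near $\tau_l$ is that of $\partial_yg_0$. Since $\cL$ is oriented downwards, $\varepsilon(z_l(v))=+1$ for $l\le n$.

Let $w_l(v)\in\R$ be the value of $w$ at $z_l(v)$. As $\Re w$ vanishes identically for $v=0$, the displacement of the crossing has no effect on $w_l$ to first order. Using $\partial_yv=-2\pi v'$, we find
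\[
w_l(v)=-\frac{2\pi}k\,\frac{v'(\tau_l)}{g_0(\tau_l)}+O(\|v\|^2).
\]
By Lemma~\ref{lem:interp} and the inverse function theorem, for all large $|\lambda|$ there is a real cusp form
\[
v=-\frac k{2\pi\lambda}\,v_{g_0}+O(\lambda^{-2})\qquad\text{with}\qquad w_1(v)=\dots=w_n(v)=\frac1\lambda .
\]
We evaluate the indices for this $v$, taking $|\lambda|$ large.
\begin{itemize}
\item For $l\le n$ we have $h(z_l)=\lambda-\frac12\in I_\cL(\lambda)$. So $\ind_\lambda(z_l)=1$.
\item For $l>n$ we have $w_l(v)=\beta_l/\lambda+O(\lambda^{-2})$, where $\beta_l=v_{g_0}'(\tau_l)/g_0(\tau_l)\ne1$. A value $h\in[\lambda-1,\lambda]$ would give $w=1/\lambda+O(\lambda^{-2})$. So $\ind_\lambda(z_l)=0$.
\item Near the cusp, $h=\tau+\frac{k}{2\pi\ii\,c_1q}(1+O(q))$ uniformly in $v$. Here the coefficient $c_1$ of $q$ in $g$ is close to a non-zero real number. So $\cL$ has no crossings above some fixed height. Below this height and outside the intervals around the $\tau_l$, the function $h$ is bounded uniformly in~$v$. So all other crossings on $\cL$ have index~$0$.
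\item On $\cA$, the function $\psi_\cA$ tends uniformly to $-1/h_0$ as $|\lambda|\to\infty$, where $h_0$ belongs to $g_0$ and $|h_0|=1$. The sum of the indices on $\cA$ is an integer determined by the variation of $\arg\psi_\cA$ and by the principal arguments of the non-real values $\psi_\cA(\rho)$ and $\psi_\cA(\ii)$. So it is eventually the same for $(g,\lambda)$ as for $(g_0,\infty)$.
\end{itemize}
Finally, $g$ and $g_0$ vanish at the same elliptic points. Theorem~\ref{thm:formula} therefore gives
\[
N_\lambda(g')=N_\infty(g_0')+n=\mu_k+\dim S_k.\qedhere
\]
\end{proof}

\section{Quasimodular forms with many zeros}\label{sec:sharp1}

It remains to attain the bounds of Theorem~\ref{thm:depth1}. For $\lambda=\infty$, linear algebra provides a non-zero $f\in\widetilde M_k^{\le1}$ with $\nu_{\ii\infty}(f)\ge\lfloor k/6\rfloor$. If $k\equiv4\ (6)$, it also vanishes at~$\rho$. So $N_\infty(f)=a(k)$.

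From now on fix $\lambda=\gamma^{-1}(\infty)\in\Q$. We have
\[
f|_k\gamma=f_0+f_1E,\qquad\text{where}\quad E=E_2+\frac6{\pi\ii(\tau-\lambda)} .
\]
Call a non-zero form $f$ of weight $k\not\equiv4\ (6)$ \emph{full} if $f|_k\gamma$ has $\lceil k/4\rceil$ zeros in $\F^\circ$, counted with multiplicity. By the upper bound it then has no other zeros in $\F$, and in particular none at~$\rho$.

Put $x_\pm=\lambda\pm\frac12$ and $\theta_\pm=2\Arg\bigl(x_\pm+\frac{\sqrt3}2\ii\bigr)$. On the two vertical sides,
\begin{equation}\label{eq:E}
E\bigl(\mp\tfrac12+\ii y\bigr)=E_2\bigl(\tfrac12+\ii y\bigr)-\frac6{\pi(y+\ii x_\pm)} .
\end{equation}
Since $E_2(\rho)=2\sqrt3/\pi$, this gives
\[
E(\rho)=\frac{2\sqrt3}\pi e^{\ii\theta_+},\qquad E(\rho+1)=\frac{2\sqrt3}\pi e^{\ii\theta_-},\qquad 0<\theta_--\theta_+\le\frac{2\pi}3 .
\]

\paragraph{Creating zeros in the corners}

\begin{lem}\label{lem:step}
Suppose that there is a full form $f$ of weight~$k$. If $k\equiv2\ (6)$, there is one of weight $k+4$. If $k\equiv0\ (6)$, there is one of weight $k+8$.
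\end{lem}

\begin{proof}
We take
\[
E_4f-tE_6^{(k+4)/6},\qquad\text{respectively}\qquad E_4^2f-tE_2E_6^{(k+6)/6},
\]
with $t\in\C$ small. By Hurwitz's theorem, the zeros of $f|_k\gamma$ in $\F^\circ$ persist. We need one new zero in the first case and two in the second.

In the first case, let $t$ be the value of $E_4\cdot(f|_k\gamma)/E_6^{(k+4)/6}$ at a point of $\F^\circ$ close to~$\rho$.

In the second case $f_1(\rho)=0$, so $f|_k\gamma$ has the same non-zero value at $\rho$ and $\rho+1$. Hence there is a constant $K\ne0$ such that $R=E_4^2\cdot(f|_k\gamma)/(E\,E_6^{(k+6)/6})$ satisfies
\[
R\sim Ke^{-\ii\theta_+}(\tau-\rho)^2\quad(\tau\to\rho),\qquad
R\sim Ke^{-\ii\theta_-}(\tau-\rho-1)^2\quad(\tau\to\rho+1).
\]
The corners of $\F^\circ$ at these two points span the directions $(\frac\pi6,\frac\pi2)$ and $(\frac\pi2,\frac{5\pi}6)$. Their images under $R/K$ span the directions
\[
\bigl(\tfrac\pi3-\theta_+,\ \pi-\theta_+\bigr)\qquad\text{and}\qquad\bigl(\pi-\theta_-,\ \tfrac{5\pi}3-\theta_-\bigr).
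\]
These intervals overlap, because $0<\theta_--\theta_+\le\frac{2\pi}3$. Fix $\arg(t/K)$ in the overlap and take $|t|$ small. Then $R=t$ has a solution in each of the two corners.
\end{proof}

\paragraph{Weight 6}

\begin{lem}\label{lem:six}
There is a full form of weight~$6$.
\end{lem}

\begin{proof}
It suffices to show that $R=E\,E_4/E_6$ is not injective on $\F^\circ$. Indeed, if $R$ takes the value $t$ twice, then $E_2E_4-tE_6$ is full. By the symmetry $\tau\mapsto-\bar\tau$ we may assume that $\lambda\ge0$.

The function $E_4/E_6$ is positive on the open vertical sides and has simple zeros at $\rho$ and $\rho+1$. Since $0<\theta_+<\pi$, the function $R$ takes arbitrarily small values in the upper half plane at points of $\F^\circ$ near~$\rho$.

If $\lambda<\frac12$, then $R$ has a zero in $\F^\circ$ by Example~\ref{ex:E2}. So these small values are taken a second time.

If $\lambda=\frac12$, then $R$ is real on the open right side, by \eqref{eq:E}. By Example~\ref{ex:E2} it has exactly one zero there, which is simple. As $R\to1$ at the cusp, $R$ increases with $y$ at this zero. So a half disc to the left of the zero covers all small values in the upper half plane, and we conclude as before.

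Finally let $\lambda>\frac12$, and suppose that $R$ is injective on~$\F^\circ$. Now $x_+>x_->0$, so \eqref{eq:E} shows that $R^*=1/(1-R)$ maps both open vertical sides into the upper half plane. As $y\downarrow\frac{\sqrt3}2$, the point $R^*(\mp\frac12+\ii y)$ tends to $1$, and $\Arg(R^*-1)\to\theta_\pm$. As $y\to\infty$,
\[
R^*\bigl(\mp\tfrac12+\ii y\bigr)=\frac\pi6(y+\ii x_\pm)+o(1).
\]
All of this remains true on the disjoint paths $\mp(\frac12-\eta(y))+\ii y$ in $\F^\circ$, if the continuous function $\eta>0$ is small enough. Their images $\Gamma_\pm$ are then disjoint simple arcs from $1$ to $\infty$ in the upper half plane.

Consider the Jordan domain in the upper half plane bounded by $\Gamma_+$ and $[1,\infty]$. The arc $\Gamma_-$ starts outside it, because $\theta_->\theta_+$. It ends inside it, because $0<x_-<x_+$. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:depth1}]
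The constant $1$ is full of weight~$0$. Starting from it and from Lemma~\ref{lem:six}, Lemma~\ref{lem:step} produces full forms of weights
\[
0,\ 8,\ 12,\ 20,\ 24,\dots\qquad\text{and}\qquad 6,\ 14,\ 18,\ 26,\ 30,\dots
\]
These are all $k\equiv0,2\ (6)$ other than $k=2$, and a full form has $N_\lambda(f)=b(k)$. If $k\equiv4\ (6)$, take a full form $f$ of weight $k-4$. Then $N_\lambda(E_4f)=\lceil\frac{k-4}4\rceil+\frac13=b(k)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bonk} M.~Bonk, \emph{Conformal maps and critical points of Eisenstein series}, arXiv:2506.21471.
\bibitem{Bor} C.~W.~Borchardt, \emph{Bestimmung der symmetrischen Verbindungen vermittelst ihrer erzeugenden Function}, J.~Reine Angew.\ Math.\ \textbf{53} (1857), 193--198.
\bibitem{Chen} Z.~Chen, \emph{On the distribution of critical points of the Eisenstein series $E_6$ and monodromy interpretation}, arXiv:2506.03475.
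\bibitem{ES} A.~Elbasraoui and A.~Sebbar, \emph{Rational equivariant forms}, Int.\ J.~Number Theory \textbf{8} (2012), 963--981.
\bibitem{GO} S.~Gun and J.~Oesterl\'e, \emph{Critical points of Eisenstein series}, Mathematika \textbf{68} (2022), 259--298.
\bibitem{IL} B.-H.~Im and W.~Lee, \emph{On the real zeros of depth 1 quasimodular forms}, arXiv:2401.01000.
\bibitem{IR} J.-W.~van Ittersum and B.~Ringeling, \emph{Critical points of modular forms}, Int.\ J.~Number Theory \textbf{20} (2024), 2695--2728; arXiv:2204.00432.
\bibitem{KS} K.~Kina and G.~Shin, \emph{Zeros of quasimodular forms defined by iterated sums}, arXiv:2609.12729.
\bibitem{Pet} G.~S.~Petrov, \emph{Complex zeros of an elliptic integral}, Funct.\ Anal.\ Appl.\ \textbf{21} (1987), 247--248.
\bibitem{PT} J.~Pila and J.~Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math.~J.\ \textbf{165} (2016), 2587--2605.
\bibitem{RSD} F.~K.~C.~Rankin and H.~P.~F.~Swinnerton-Dyer, \emph{On the zeros of Eisenstein series}, Bull.\ London Math.\ Soc.\ \textbf{2} (1970), 169--170.
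\end{thebibliography}

\end{document}
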